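\documentclass{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\exte}{\operatorname{ext}}
\newcommand{\chg}{\operatorname{ch}}
\setlist[enumerate]{label=(\arabic*)}

\title{Triangle-free planar graphs are $(7m,2m)$-DP-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Triangle-free planar graphs are 3-colorable and 4-choosable, but they need not be 3-choosable. In 2019, Jiang and Zhu asked whether all of them are $(7,2)$-choosable. Zhou and Zhu confirmed this for graphs in which no two 4-cycles share exactly one edge. For the whole family, the best result so far is due to Hu and Xu, who proved $(15m,4m)$-choosability for all $m$. We answer the question affirmatively, in a stronger form: every triangle-free planar graph is $(a,b)$-DP-colorable whenever $a/b\ge 7/2$. In particular, the upper bound on the strong fractional choice number of this family drops from $15/4$ to $7/2$.
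\end{abstract}

\section{Introduction}

Let $\mathcal{P}_3$ be the family of triangle-free planar graphs. By Gr\"otzsch's theorem \cite{Grotzsch}, its members are 3-colorable. They are 3-degenerate, and therefore 4-choosable. Thomassen \cite{Thomassen} showed that lists of size 3 suffice if 4-cycles are forbidden as well, whereas Voigt \cite{Voigt} found a graph in $\mathcal{P}_3$ that is not 3-choosable. Multiple list coloring makes it possible to ask where between 3 and 4 this family lies.

\begin{definition}
A graph $G$ is \emph{$(a,b)$-choosable} if, whenever every vertex $v$ is given a list $L(v)$ of $a$ colors, one can select $b$-sets $\phi(v)\subseteq L(v)$ with $\phi(u)\cap\phi(v)=\emptyset$ for all edges $uv$.
\end{definition}

For a fixed graph, the infimum of the ratios $a/b$ for which it is $(a,b)$-choosable is just its fractional chromatic number \cite{ATV}. The \emph{strong fractional choice number} $ch_f^*(G)$, which goes back to Zhu \cite{Zhu}, is the infimum of the numbers $r$ such that $G$ is $(a,b)$-choosable for \emph{all} pairs with $a/b\ge r$. Its value on a family is the supremum of its values on the members. A result for one pair $(a,b)$ does not in general transfer to other pairs. Dvo\v{r}\'ak, Hu and Sereni \cite{DHS} constructed a 4-choosable graph that is not $(8,2)$-choosable, and Gu and Xu \cite{GuXu} showed that $ch_f^*$ can exceed the choice number by any amount.

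Jiang and Zhu \cite{JiangZhu} proved that $3+\frac1{17}\le ch_f^*(\mathcal{P}_3)\le 4$. They asked whether there is an integer $m$ such that all graphs in $\mathcal{P}_3$ are $(4m-1,m)$-choosable. Voigt's example excludes $m=1$, and they posed the next case separately.

\begin{question}[Jiang and Zhu \cite{JiangZhu}]\label{q}
Are all triangle-free planar graphs $(7,2)$-choosable?
\end{question}

Two partial answers are known. Zhou and Zhu \cite{ZhouZhu}, who restated Question \ref{q}, proved that a graph in $\mathcal{P}_3$ is $(7m,2m)$-DP-colorable if no two of its 4-cycles share exactly one edge. Hu and Xu \cite{HuXu} proved in 2026 that every graph in $\mathcal{P}_3$ is $(15m,4m)$-choosable. This settled the first question of Jiang and Zhu, and to our knowledge $15/4$ is the smallest ratio obtained so far for the whole family.

In this paper we answer Question \ref{q}. We work with DP-coloring, which is due to Dvo\v{r}\'ak and Postle \cite{DP}. Its multiple version is due to Bernshteyn, Kostochka and Zhu \cite{BKZ}.

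\begin{definition}
A \emph{cover} $\HH=(L,M)$ of a graph $G$ consists of a set $L(v)$ of colors for each vertex $v$, and a matching $M_{uv}$ between $L(u)$ and $L(v)$ for each edge $uv$. Two colors joined by an edge of $M_{uv}$ are said to \emph{block} each other. An \emph{$(\HH,b)$-coloring} of $G$ is a choice of $b$-sets $\phi(v)\subseteq L(v)$ such that, for every edge $uv$, no color of $\phi(u)$ blocks a color of $\phi(v)$.
\end{definition}

\begin{definition}
For $\ell:V(G)\to\mathbb{N}$, an \emph{$\ell$-cover} is a cover with $|L(v)|=\ell(v)$ for all $v$. The graph $G$ is \emph{$(\ell,b)$-DP-colorable} if it has an $(\HH,b)$-coloring for every $\ell$-cover $\HH$. An integer in place of $\ell$ stands for a constant function. The \emph{strong fractional DP-chromatic number} $\chi^{**}_{DP}$ is defined like $ch_f^*$, with DP-colorability in place of choosability.
\end{definition}

A list assignment becomes a cover when equal colors are matched along each edge. So an $(a,b)$-DP-colorable graph is $(a,b)$-choosable. Our main result is the following.

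\begin{theorem}\label{th:main}
Every triangle-free planar graph is $(a,b)$-DP-colorable for all positive integers $a,b$ with $a/b\ge 7/2$. In particular, every such graph is $(7,2)$-choosable, and
\[ ch_f^*(\mathcal{P}_3)\le\chi^{**}_{DP}(\mathcal{P}_3)\le \frac72 . \]
\end{theorem}

The proof builds on the idea with which X.~Xu and Zhu \cite{XuZhu} showed that planar graphs without 4-cycles and 5-cycles are $(7m,2m)$-DP-colorable. They precolor the outer cycle, delete a small tree, and identify two neighbors of a deleted vertex $z$. After the colors are suitably renamed, these two neighbors block the same colors of $z$, and the tree retains enough colors to be colored. Identification in DP-coloring originates in \cite{DP}. In ordinary 2-fold coloring it was used by Cranston and Rabern \cite{CR}.

Two difficulties arise when 4-cycles are allowed. First, identifying two neighbors of $z$ on a common 4-face creates parallel edges with different matchings, so only certain pairs are available. Second, we need up to three identifications in a single reduction. Two identifications can turn a cycle of length 6 or 7 into parallel edges or a triangle, and a coloring of such a cycle need not extend to its interior. We deal with this by discharging only inside an innermost cycle of length at most 7 that encloses at least three vertices.

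We use the following terminology. Graphs are finite, and they are simple unless stated otherwise. The degree of a vertex $v$ is $d(v)$, and the length of a face $f$ is $d(f)$. A face of length $n$ is an \emph{$n$-face}, written $[v_1v_2\ldots v_n]$. For a cycle $K$ in a plane graph, $|K|$ is its length, and $\inte(K)$ and $\exte(K)$ are the sets of vertices strictly inside and strictly outside it. A vertex is \emph{internal} if it is not on the outer face.

Two neighbors $x,y$ of an internal vertex $z$ are \emph{consecutive} if $zx$ and $zy$ follow each other in the cyclic order of the edges at $z$. In this case the path $xzy$ is a \emph{corner}. If $d(z)=4$, two neighbors that are not consecutive are \emph{opposite}.

\section{Extending a coloring of the outer cycle}

We prove Theorem \ref{th:main} in a form suited to induction, as is customary for results of Gr\"otzsch type.

\begin{theorem}\label{th:ext}
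Let $a/b\ge7/2$. Let $G$ be a triangle-free plane graph whose outer face is bounded by a cycle $D$ of length $4$ or $5$, and let $\HH$ be an $a$-cover of $G$. Then every $(\HH,b)$-coloring of $D$ extends to an $(\HH,b)$-coloring of $G$.
\end{theorem}

The graph $G$ need not be connected. So Theorem \ref{th:main} follows by drawing a new 4-cycle around the given graph, with empty matchings on its edges.

The ratio $7/2$ in Theorem \ref{th:ext} is best possible for every $b$, even for list coloring. Take the pentagonal prism with outer cycle $x_1\ldots x_5$ and inner cycle $y_1\ldots y_5$, where $x_i$ is adjacent to $y_i$. Precolor the $x_i$ with pairwise disjoint $b$-sets $A_i$, and let $L(y_i)=A_i\cup B$, where $B$ consists of $a-b$ further colors. Each color of $B$ is used at most twice on the inner cycle, so an extension requires $2(a-b)\ge5b$. We do not know whether the ratio in Theorem \ref{th:main} is best possible.

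From now on $b$ is fixed. By discarding colors we may assume that $a=\lceil 7b/2\rceil$. Put
\[ k=\lfloor b/2\rfloor,\qquad q=a-b=3b-k,\qquad p=a-2b=2b-k. \]
For $b=2m$, these numbers are $k=m$, $q=5m$ and $p=3m$.

Section \ref{sec:small} colors a few small graphs from lists of sizes $p$ and $q$. Section \ref{sec:prep} sets up a minimal counterexample and gives conditions under which vertices can be identified. Section \ref{sec:red} combines these tools to exclude a list of configurations. Section \ref{sec:dis} reaches a contradiction by discharging.

\section{Multiple DP-coloring of three small graphs}\label{sec:small}

Consider a cover $(L,M)$ and an edge $zw$ with $|L(z)|=q$ and $|L(w)|=p$. Since $q-p=b$, we can fix a $b$-set $B(z,w)\subseteq L(z)$ whose colors block nothing in $L(w)$. If $u$ is another neighbor of $z$ and $|L(u)|\ge b$, we also fix a $b$-set $X(u,z,w)\subseteq L(u)$ that contains every color of $L(u)$ blocking a color of $B(z,w)$. The following is immediate from these choices.

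\begin{observation}\label{ob:lists}
Let $\phi(z)\subseteq L(z)$ and $\phi(u)\subseteq L(u)$ be $b$-sets.
\begin{enumerate}
\item If $|\phi(z)\cap B(z,w)|\ge k$, then $\phi(z)$ leaves at least $p-(b-k)=b$ colors of $L(w)$ unblocked.
\item If $|\phi(u)\cap X(u,z,w)|\le b-k$, then $\phi(u)$ leaves at least $p$ colors of $L(z)$ unblocked, and at least $k$ of the unblocked colors are in $B(z,w)$.
\end{enumerate}
\end{observation}

For even $b$, the claw in Lemma \ref{lem:spider} is treated in \cite{XuZhu,ZhouZhu}, and Lemma \ref{lem:cycle} and the path in Lemma \ref{lem:horns} are in \cite{ZhouZhu}. We include proofs that cover all $b$.

\begin{lemma}\label{lem:spider}
Let $T$ be the tree with edges $uz_1,uz_2,uz_3,uz_4,z_4w$. Let $\ell(u)=\ell(z_4)=q$, and let $\ell=p$ on the other vertices. Then $T$ is $(\ell,b)$-DP-colorable. In particular, so is a star with at most three leaves, with $\ell=q$ at the center and $\ell=p$ at the leaves.
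\end{lemma}

\begin{proof}
Given an $\ell$-cover, put $B_i=B(u,z_i)$ for $i=1,2,3$, and $X=X(u,z_4,w)$. For $c\in L(u)$, let $\mu(c)$ be the number of indices $i$ with $c\in B_i$. Then
\[ \sum_{c\in L(u)}(\mu(c)-1)=3b-q=k. \]
Let $A$ consist of $k$ colors with $\mu(c)\ge2$, or of all such colors if there are fewer than $k$. In both cases $\sum_{c\in A}(\mu(c)-1)\ge k$.

Since $b-k\ge k$, we can choose a $k$-set $Y\subseteq X\setminus A$, and then $k$-sets $A_i$ with $A\cap B_i\subseteq A_i\subseteq B_i\setminus Y$. Each $c\in A$ lies in $\mu(c)$ of the sets $A_i$. Hence $|A_1\cup A_2\cup A_3|\le 3k-k\le b$. Extend this union to a $b$-set $\phi(u)\subseteq L(u)\setminus Y$.

By Observation \ref{ob:lists}(1), we can color $z_1,z_2,z_3$. Since $\phi(u)$ avoids $Y$, Observation \ref{ob:lists}(2) lets us color $z_4$ with a set containing $k$ colors of $B(z_4,w)$. Then $w$ can be colored as well.
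\end{proof}

\begin{lemma}\label{lem:cycle}
Let $x_1yx_2$ be a path with a cover in which $|L(x_1)|=|L(x_2)|=p$ and $|L(y)|=q$. There are $k$-sets $A_i\subseteq L(x_i)$ such that every choice of $b$-sets $\phi(x_i)\supseteq A_i$ extends to $y$. Consequently, a $4$-cycle on which $\ell$ takes the values $p,q,p,q$ in this order is $(\ell,b)$-DP-colorable.
\end{lemma}

\begin{proof}
Enlarge the matchings so that they saturate $L(x_1)$ and $L(x_2)$. At least $2p-q=b-k\ge k$ colors of $L(y)$ are then matched to both lists. Choose $k$ of them, and let $A_i$ be the set matched to them in $L(x_i)$. If $\phi(x_i)\supseteq A_i$ for $i=1,2$, then at most $2b-k$ colors of $L(y)$ are blocked, and $b$ colors remain.

On the 4-cycle, apply this to both paths between the two vertices with lists of size $p$. Each of these vertices is required to use at most $2k\le b$ prescribed colors, which it can do.
\end{proof}

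\begin{lemma}\label{lem:horns}
Let $J$ consist of a path $w_1z_1uz_2w_2$ and a vertex $y$ adjacent to $z_1$ and $z_2$. Let $\ell=q$ on $z_1,z_2,y$, and $\ell=p$ on $w_1,u,w_2$. Then $J$ is $(\ell,b)$-DP-colorable. In particular, so is the path $J-y$.
\end{lemma}

\begin{proof}
For $i=1,2$, the set $L(u)\setminus X(u,z_i,w_i)$ has $b-k\ge k$ elements. Choose a $b$-set $\phi(u)$ containing at least $k$ colors from each of these two sets. By Observation \ref{ob:lists}(2), there is a $p$-set $L'(z_i)\subseteq L(z_i)$ of unblocked colors that contains a $k$-subset $B_i$ of $B(z_i,w_i)$.

Apply Lemma \ref{lem:cycle} to the path $z_1yz_2$ with the lists $L'(z_1),L(y),L'(z_2)$, and obtain sets $A_1,A_2$. Choose $b$-sets $\phi(z_i)$ with $A_i\cup B_i\subseteq\phi(z_i)\subseteq L'(z_i)$. This coloring extends to $y$ by Lemma \ref{lem:cycle}, and to $w_1,w_2$ by Observation \ref{ob:lists}(1).
\end{proof}

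\section{Setting up the proof of Theorem \ref{th:ext}}\label{sec:prep}

Suppose that Theorem \ref{th:ext} fails. Choose a counterexample $G$ with as few vertices as possible and, subject to this, with as many edges as possible. Let $\HH=(L,M)$ be an $a$-cover of $G$ and $\phi$ a coloring of $D$ that does not extend. Since $D$ has no chord, $G$ has an internal vertex. We may assume that the matchings on the edges not in $D$ are perfect.

The plan is to delete a small set $Z$ of vertices, to identify some neighbors of $Z$, to color the resulting graph by minimality, and to finish on $Z$ with a lemma from Section \ref{sec:small}. To control the identifications, we first study the short cycles of $G$.

\begin{lemma}\label{lem:basic}
The graph $G$ has the following properties.
\begin{enumerate}
\item Every internal vertex has degree at least $3$.
\item The interior of every cycle $K\ne D$ with $|K|\le5$ is a face.
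\item Every face is bounded by a cycle of length $4$ or $5$.
\item There are at least three internal vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An internal vertex of degree at most 2 can be colored last, since $a-2b\ge b$.

(2) The cycle $K$ has no chord. As $K\neq D$, it follows that some vertex of $D$ is in $\exte(K)$. If $\inte(K)\neq\emptyset$, then by minimality we can extend $\phi$ to $G-\inte(K)$, and then extend the coloring of $K$ to $G-\exte(K)$. This is a contradiction.

(3) By the choice of $G$, no new edge with an internal end can be drawn in a face without creating a triangle. So $G$ is connected. Suppose that $v$ is a cut vertex. Some facial walk contains $x,v,y$ in succession, with $x$ and $y$ in different components of $G-v$. We may assume that the component of $y$ avoids $D$. The next vertex $w$ of the walk differs from $v$ by (1), and it is not adjacent to $v$. Then the edge $xw$ can be added, a contradiction. Thus $G$ is 2-connected, and its faces are bounded by cycles.

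Suppose that $[v_1v_2\ldots v_n]$ is a face with $n\ge6$. We may assume that $v_2$ is internal. Some path of length at most 2 joins $v_1$ to $v_4$. This is clear if both lie on $D$, and otherwise it holds because the edge $v_1v_4$ cannot be added. The path avoids $v_2$ and $v_3$, since $G$ is triangle-free. Together with $v_1v_2v_3v_4$ it forms a cycle, which bounds a face by (2). So $v_1v_2v_3$ lies on two different faces. Hence $d(v_2)=2$, contrary to (1).

(4) An internal vertex with two neighbors on $D$ splits $D$ into two cycles of total length at most 9. Both bound faces by (2), so the vertex has degree 2, which is impossible. Hence each internal vertex has at least two internal neighbors.
\end{proof}

Since internal vertices have degree at least 3, every corner lies on exactly one face. Lemma \ref{lem:basic}(2) gives the following fact, which we use repeatedly.

\begin{observation}\label{ob:corner}
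If a cycle of length at most $5$ contains a path $xzy$ with $z$ internal, then $xzy$ is a corner, and the cycle bounds the face at this corner.
\end{observation}

Call a cycle $K$ \emph{thick} if $|K|\le7$ and $|\inte(K)|\ge3$.

\begin{lemma}\label{lem:thin}
Let $K$ be a cycle with $|K|\le7$.
\begin{enumerate}
\item If a chord is drawn inside $K$, then it is the only such chord, and $\inte(K)=\emptyset$.
\item If $x\in\inte(K)$ has three neighbors on $K$, then $\inte(K)=\{x\}$ and $d(x)=3$.
\item If $K$ is not thick, then the vertices of $\inte(K)$ have degree $3$ and are pairwise adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $K$ is split into two cycles of total length at most 9. In (2), it is split into three cycles of total length at most 13. Each of these cycles has length at least 4, hence at most 5, and none is $D$. So their interiors are faces.

For (3), we may assume by (2) that each vertex of $\inte(K)$ has at most two neighbors on $K$. The assertion then follows from $|\inte(K)|\le2$ and Lemma \ref{lem:basic}(1).
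\end{proof}

The cycle $D$ is thick by Lemma \ref{lem:basic}(4). For the rest of the paper, fix a thick cycle $C$ for which $|\inte(C)|$ is minimum. A vertex of $\inte(C)$ is a \emph{rim} vertex if it has a neighbor on $C$, and it is \emph{deep} otherwise.

Let $Z$ be a nonempty subset of $\inte(C)$. A \emph{fold} with \emph{center} $z\in Z$ is a set of at least two neighbors of $z$ outside $Z$, no two of which are consecutive. Let $\FF$ be a family of folds with distinct centers. Let $T_\FF$ be the union of the stars that join the centers to their folds. We obtain a plane multigraph $G_\FF$ from $G$ as follows: delete the edges that meet $Z$ and are not in $T_\FF$, delete the vertices of $Z$ that are not centers, and contract the edges of $T_\FF$. In other words, the vertices of each fold are identified in $G-Z$.

We call $\FF$ \emph{safe} if $T_\FF$ is a forest, no component of $T_\FF$ contains two vertices of $D$, and $G_\FF$ has no cycle of length at most 3. Here loops and pairs of parallel edges count as cycles. The empty family is safe.

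For $z\in Z$, let $r(z)$ be the number of neighbors of $z$ outside $Z$, where the fold with center $z$, if there is one, counts as a single neighbor. Put $\ell_\FF(z)=a-r(z)b$. Thus $r(z)=1$ gives $\ell_\FF(z)=q$, and $r(z)=2$ gives $\ell_\FF(z)=p$. The next lemma is the reduction of \cite{XuZhu}, carried out for several folds at once.

\begin{lemma}\label{lem:reduce}
If $\FF$ is safe, then $G[Z]$ is not $(\ell_\FF,b)$-DP-colorable.
\end{lemma}

\begin{proof}
Since $T_\FF$ is a forest, we can rename the colors so that all lists are $\{1,\ldots,a\}$ and the matching on each edge of $T_\FF$ is the identity. Give every vertex of $G_\FF$ the same list, and let every edge keep its matching. The graph $G_\FF$ is simple and triangle-free, its outer face is bounded by $D$, and it has fewer vertices than $G$. So $\phi$ extends to $G_\FF$.

This yields an extension of $\phi$ to $G-Z$ in which the vertices of each fold have the same color set. They therefore block the same $b$ colors at the center. Hence each $z\in Z$ has at least $\ell_\FF(z)$ unblocked colors. If $G[Z]$ were $(\ell_\FF,b)$-DP-colorable, then $\phi$ would extend to $G$.
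\end{proof}

Two distinct vertices $z,z'\in Z$ are \emph{apart} if they have a common neighbor $v\in Z$ such that either $zvz'$ is not a corner, or the face at this corner contains a fourth vertex of $Z$.

\begin{lemma}\label{lem:safe}
The following families are safe.
\begin{enumerate}
\item A single fold.
\item Two folds of size two with adjacent centers $z,z'$, if some vertex of the fold at $z$ is not consecutive with $z'$ around $z$.
\item Two folds of size two with deep centers $z,z'$, if $z$ and $z'$ have a common neighbor $v\in Z$ with $d(v)\ge4$.
\item The union of two safe families $\FF$ and $\FF'$, if each center of $\FF$ is apart from each center of $\FF'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Observation \ref{ob:corner},
\begin{equation}\label{eq:far}
\text{no path of length at most 3 in $G-Z$ joins two vertices of the same fold.}\tag{$*$}
\end{equation}
Any two vertices of $D$ are joined by such a path. For a single fold, a cycle of length at most 3 in $G_\FF$ would also give such a path. This proves (1).

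Now let $\{x,y\}$ and $\{x',y'\}$ be folds with centers $z$ and $z'$, and suppose that they do not form a safe family. We claim that $G$ has a cycle $K$ of length at most 7 that contains $xzy$ and $x'z'y'$ and meets $Z$ only in $z,z'$. The two folds are different sets, by Observation \ref{ob:corner}.

If they are disjoint, then the first two conditions of safety hold, so $G_\FF$ has a cycle of length at most 3. Its edges form a cycle of $G$ after $xzy$ and $x'z'y'$ are inserted where necessary. Both must be inserted, by \eqref{eq:far} and because $G$ is simple and triangle-free. This gives $K$.

If they intersect, say $y=y'$, then $T_\FF$ is the path $xzyz'x'$. As the family is not safe, a path of length at most 3 in $G-Z$ joins two of $x,y,x'$. By \eqref{eq:far}, it joins $x$ to $x'$ and avoids $y$. Together with $T_\FF$ it forms $K$.

(2) Here $zz'$ is a chord of $K$. It splits $K$ into two cycles of length at most 5, one through $xzz'$ and one through $yzz'$. By Observation \ref{ob:corner} both paths are corners, contrary to the hypothesis.

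(3) We show that $K$ contradicts the choice of $C$. First we check that $K$ is thick. If $v\in\inte(K)$, this follows from Lemma \ref{lem:thin}(3). So let $v\in\exte(K)$. Since $xzy$ and $x'z'y'$ are not corners, there are edges $zw$ and $z'w'$ drawn inside $K$. These edges are distinct, because $z$ and $z'$ are not adjacent. By Lemma \ref{lem:thin}(1), neither is a chord, so $w,w'\in\inte(K)$. If $K$ is not thick, then $w$ and $w'$ are equal or adjacent, and $vzw$ lies on a cycle of length at most 5. But $x$ and $y$ separate $v$ from $w$ around $z$, so this contradicts Observation \ref{ob:corner}.

Next we check that $|\inte(K)|<|\inte(C)|$. Since $z$ and $z'$ are deep, $T_\FF$ lies in $\inte(C)$. The cycle $K$ has at most two further vertices, and each has a neighbor in $T_\FF$. So $K$ has no vertex in $\exte(C)$. If no edge of $K$ is drawn outside $C$, then $\inte(K)\subseteq\inte(C)\setminus\{z\}$, as required.

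Otherwise $K$ uses a chord of $C$ drawn outside $C$. Then $|K|=7$, and exactly two vertices of $K$ lie on $C$. The chord forms with $C$ two cycles of length at most 5. One of them encloses $\inte(C)$, so it is $D$, and the interior of the other is a face. Thus $\exte(C)=\emptyset$ and $V(D)\subseteq V(C)$. Some vertex of $D$ is therefore in $\exte(K)$, and
\[ |\inte(K)|\le |V(G)|-8<|V(G)|-|C|=|\inte(C)|. \]

(4) Let $z$ and $z'$ be centers of $\FF$ and $\FF'$, and let $v$ be a common neighbor showing that they are apart. If their folds intersect or are joined by an edge, then $zvz'$ lies on a cycle of length at most 5 with exactly three vertices in $Z$. This contradicts Observation \ref{ob:corner}. So $T_\FF$ and $T_{\FF'}$ are disjoint, and no edge of $G-Z$ joins them.

The vertices of a cycle of length at most 3 are pairwise adjacent. Hence such a cycle in $G_{\FF\cup\FF'}$ avoids the contracted vertices of one of the two families. It is then a cycle of $G_\FF$ or of $G_{\FF'}$, which is impossible.
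\end{proof}

\section{Reducible configurations}\label{sec:red}

From now on, a \emph{$d$-vertex} is a vertex \emph{of $\inte(C)$} whose degree in $G$ is $d$. The terms $d^+$-vertex (degree at least $d$), $d^-$-vertex (degree at most $d$) and $d$-neighbor also refer only to $\inte(C)$. A $4^-$-vertex is \emph{small}, and a $5^+$-vertex is \emph{big}. Vertices of $C$ are neither small nor big. When the neighbors of a vertex are called $z_1,\ldots,z_d$, they are listed in cyclic order.

To exclude a configuration, we give a set $Z$ and a safe family $\FF$ for which $G[Z]$ is $(\ell_\FF,b)$-DP-colorable. This contradicts Lemma \ref{lem:reduce}.

One kind of fold occurs often. Let $v,z\in Z$ be adjacent, where $z$ is a 4-vertex. To \emph{pinch $z$ along $vz$} is to take the fold formed by the two neighbors of $z$ consecutive with $v$. We do this only when both lie outside $Z$. A pinched vertex has the same value of $\ell_\FF$ as a 3-vertex with the same degree in $G[Z]$.

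\begin{lemma}\label{lem:pair}
If a $3$-vertex has a $3$-neighbor, then neither of its other two neighbors is small.
\end{lemma}

\begin{proof}
Suppose that a 3-vertex $v$ has a 3-neighbor $y$ and another small neighbor $z$. Let $Z=\{y,v,z\}$, and pinch $z$ along $vz$ if $d(z)=4$. This is safe by Lemma \ref{lem:safe}(1). The path $yvz$ has list sizes $p,q,p$, so Lemma \ref{lem:spider} applies.
\end{proof}

A 3-vertex is \emph{paired} if it has a 3-neighbor. That neighbor is unique, and we call it the \emph{partner}.

\begin{lemma}\label{lem:four}
Let $v$ be a $4$-vertex.
\begin{enumerate}
\item No two $3$-neighbors of $v$ are opposite. In particular, $v$ has at most two $3$-neighbors.
\item If $v$ has two $3$-neighbors, then it has no other small neighbor.
\item If $v$ has a $3$-neighbor, then it has at most one deep $4$-neighbor.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y,y'$ are opposite 3-neighbors, let $Z=\{y,v,y'\}$ and pinch $v$ along $yv$. If (2) or (3) fails, let $Z$ consist of $v$ and the three neighbors in question, and pinch each 4-vertex among these neighbors along its edge to $v$. In every case the family is safe by Lemma \ref{lem:safe}(1) or (3). The graph $G[Z]$ is a star with list size $q$ at $v$ and $p$ at the leaves, so Lemma \ref{lem:spider} applies.
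\end{proof}

A deep 4-vertex is \emph{light} if it has exactly one 3-neighbor, and \emph{heavy} if it has two.

\begin{lemma}\label{lem:face}
There is no face $[uyty']$ in which $y,y'$ are $3$-vertices and $u,t$ are $5^-$-vertices.
\end{lemma}

\begin{proof}
Let $Z=\{u,y,t,y'\}$. At each of $u,t$ that has degree 5, take a fold formed by two nonconsecutive neighbors outside $Z$. The vertices $u$ and $t$ are apart, so the family is safe by Lemma \ref{lem:safe}(1) and (4). The list sizes are $q$ at $y,y'$ and at least $p$ at $u,t$. So Lemma \ref{lem:cycle} applies.
\end{proof}

\begin{lemma}\label{lem:five}
Let $u$ be a $5$-vertex with neighbors $z_1,\ldots,z_5$. If $z_2$ and $z_4$ are $3$-vertices, then neither $z_1$ nor $z_5$ is small.
\end{lemma}

\begin{proof}
By symmetry, suppose that $z_5$ is small. Let $Z=\{u,z_2,z_4,z_5\}$. Take the fold $\{z_1,z_3\}$ at $u$, and pinch $z_5$ along $uz_5$ if $d(z_5)=4$. As $z_3$ and $z_5$ are not consecutive, this is safe by Lemma \ref{lem:safe}(1) or (2). The star $G[Z]$ has list size $q$ at $u$ and $p$ at the leaves, so Lemma \ref{lem:spider} applies.
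\end{proof}

Let $u$ be big. A neighbor $z$ of $u$ is a \emph{stem} of $u$ if $z$ is paired, or if $z$ is a 4-vertex whose neighbor opposite to $u$ is a 3-vertex. The \emph{tip} of the stem is the partner in the first case and the opposite neighbor in the second. By Lemma \ref{lem:four}(1), every heavy neighbor of $u$ is a stem.

\begin{lemma}\label{lem:stems}
\leavevmode
\begin{enumerate}
\item A $5$-vertex with a paired neighbor has no other stem.
\item If a $6$-vertex has neighbors $z_1,\ldots,z_6$, then $z_1$ and $z_3$ are not both paired.
\end{enumerate}
\end{lemma}

\begin{proof}
In a counterexample to either statement, a big vertex $u$ has a paired neighbor $y$ with partner $y'$, and another stem $z$ with tip $w$. Let $Z=\{y',y,u,z,w\}$. By Lemma \ref{lem:pair}, $y$ and $y'$ have no small neighbors except each other. Since $G$ is triangle-free, $y'yuzw$ is an induced path.

For (1), label the neighbors of $u$ so that $z=z_1$ and $y\in\{z_2,z_3\}$. At $u$, take the fold $\{z_3,z_5\}$ if $y=z_2$, and the fold $\{z_2,z_4\}$ if $y=z_3$. Pinch $z$ along $uz$ if $d(z)=4$. This is safe by Lemma \ref{lem:safe}(1) or (2). For (2), we have $\{y,z\}=\{z_1,z_3\}$, and we take the single fold $\{z_2,z_4,z_6\}$ at $u$.

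In both cases the path has list sizes $p,q,p,q,p$, so Lemma \ref{lem:horns} applies.
\end{proof}

\begin{lemma}\label{lem:branches}
Let $u$ be a $5$-vertex. Let $U$ be a set of four neighbors of $u$, each a $3$-vertex or a deep $4$-vertex. If the $4$-vertices of $U$ do not include three successive neighbors of $u$, then $U$ contains no stem of $u$.
\end{lemma}

\begin{proof}
Suppose that $z\in U$ is a stem with tip $w$, and let $Z=U\cup\{u,w\}$. The vertex $w$ has no neighbor in $U\setminus\{z\}$. This follows from Lemma \ref{lem:pair} if $d(z)=3$, and from Observation \ref{ob:corner} applied to $uzw$ if $d(z)=4$. So $G[Z]$ is the tree of Lemma \ref{lem:spider}.

Pinch each 4-vertex of $U$ along its edge to $u$. Around $u$, these vertices form maximal runs of one or two consecutive neighbors. The folds of one run are safe by Lemma \ref{lem:safe}(1) or (3). Vertices in different runs are apart, so the whole family is safe by Lemma \ref{lem:safe}(4). The list sizes are $q$ at $u,z$ and $p$ elsewhere, so Lemma \ref{lem:spider} applies.
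\end{proof}

\begin{lemma}\label{lem:heavy}
Let $[uzyv]$ be a face in which $u$ is a deep $5$-vertex, $z$ is heavy, $y$ is a $3$-vertex and $v$ is a $4$-vertex. Then $y$ is the only $3$-neighbor of $v$, and $v$ has no deep $4$-neighbor.
\end{lemma}

\begin{proof}
Let $w_1$ be the second 3-neighbor of $z$. Suppose that $v$ has a neighbor $w_2\neq y$ that is a 3-vertex or a deep 4-vertex. Let $Z=\{u,z,y,v,w_1,w_2\}$. By Observation \ref{ob:corner}, the only cycle of length at most 5 through $zuv$ is the boundary of the given face. Since $G$ is also triangle-free, the six vertices are distinct and induce the graph $J$ of Lemma \ref{lem:horns}.

At $u$, take a fold formed by two nonconsecutive neighbors outside $Z$. Pinch $w_2$ along $vw_2$ if $d(w_2)=4$. This is safe by Lemma \ref{lem:safe}(1) or (3), the common neighbor being $v$. The list sizes are $q$ at $z,y,v$ and $p$ at $u,w_1,w_2$. So Lemma \ref{lem:horns} applies.
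\end{proof}

If there is a face as in Lemma \ref{lem:heavy}, we say that $u$ is \emph{exempt} from $v$. A \emph{sponsor} of a light vertex $v$ is a neighbor of $v$ that is either a rim 4-vertex, or a big vertex not exempt from $v$.

\begin{lemma}\label{lem:sponsor}
Every light vertex has at least two sponsors.
\end{lemma}

\begin{proof}
Let $v$ be light, with 3-neighbor $y$. Its other three neighbors are $4^+$-vertices. By Lemma \ref{lem:four}(3), at most one of them is a deep 4-vertex. So we are done if no neighbor is exempt. If some neighbor is exempt, then $v$ has no deep 4-neighbor by Lemma \ref{lem:heavy}. It remains to show that two neighbors $u,u'$ cannot both be exempt.

Otherwise the two faces at the edge $vy$ are $[uzyv]$ and $[u'z'yv]$, with $z$ and $z'$ heavy. Let $f$ be the third face at $y$. Let $w$ and $w'$ be the neighbors of $z$ and $z'$ on $f$ other than $y$. Both are 3-vertices by Lemma \ref{lem:four}(1). If $f$ is a 4-face, then $w=w'$, contrary to Lemma \ref{lem:face}. If $f$ is a 5-face, then $w$ is adjacent to both $w'$ and $z$, contrary to Lemma \ref{lem:pair}.
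\end{proof}

\begin{lemma}\label{lem:rim}
Every rim vertex has exactly one neighbor on $C$.
\end{lemma}

\begin{proof}
Suppose that a rim vertex $x$ has two neighbors on $C$. By Lemma \ref{lem:thin}(2), it has no third. The two edges split $C$ into two cycles of total length at most 11. The interior of the shorter one is a face. The other cycle $K$ satisfies $|K|\le7$ and $\inte(K)=\inte(C)\setminus\{x\}$, so it is not thick. By Lemma \ref{lem:thin}(3), $\inte(K)$ consists of two adjacent 3-vertices. Since $d(x)\ge3$ and $G$ is triangle-free, $x$ is adjacent to exactly one of them and $d(x)=3$. This contradicts Lemma \ref{lem:pair}.
\end{proof}

The edge from a rim vertex to $C$ is its \emph{spoke}. A \emph{border face} is a face inside $C$ that has an edge on $C$.

No chord is drawn inside $C$, by Lemma \ref{lem:thin}(1). So a border face contains a vertex of $\inte(C)$, and it contains at most three. By Lemma \ref{lem:rim}, they form a single subpath of the boundary, with two or three vertices. We call the two ends of this path the \emph{ends} of the face. They are rim vertices, and their spokes lie on the face. Thus a border 4-face has one edge on $C$, and its ends are adjacent. A border 5-face has either two edges on $C$, or one edge on $C$ and one vertex between its ends. Each rim vertex is an end of at most two border faces.

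\section{Discharging}\label{sec:dis}

Let $F$ be the set of faces inside $C$. Only these faces and the vertices of $\inte(C)$ carry charge. The initial charges are
\[
\chg(f)=6d(f)-24\quad (f\in F),\qquad
\chg(v)=\begin{cases}6d(v)-24&\text{if $v$ is deep,}\\ 6d(v)-18&\text{if $v$ is a rim vertex.}\end{cases}
\]
Let $m_1$ be the number of spokes, which is also the number of rim vertices. Let $m_2$ be the number of edges with both ends in $\inte(C)$. The degrees of the vertices in $\inte(C)$ sum to $m_1+2m_2$, and the lengths of the faces in $F$ sum to $|C|+2m_1+2m_2$. Euler's formula gives $|\inte(C)|-m_1-m_2+|F|=1$. Hence
\begin{equation}\label{eq:total}
\sum_{x\in\inte(C)\cup F}\chg(x)=6|C|-24 .
\end{equation}

\subsection{Discharging rules}

\begin{description}
\item[R1.] A deep 3-vertex that is not paired takes 2 from each neighbor.
\item[R2.] A paired 3-vertex takes 4 from each $6^+$-neighbor. If it has two 5-neighbors, it takes 3 from each. If it has exactly one 5-neighbor, it takes 2 from that neighbor.
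\item[R3.] A heavy vertex takes 2 from each big neighbor. A light vertex takes 1 from each sponsor.
\item[R4.] A big vertex $u$ takes 2 from each incident 5-face on which $u$ has a small neighbor.
\item[R5.] A border face takes 3 from each of its ends that is big.
\item[R6.] Suppose that both ends of a border 4-face are small. If they have the same degree, the face takes $\frac32$ from each. Otherwise it takes 3 from the end of degree 4.
\end{description}

\subsection{The final charges}

Let $\chg'$ denote the charge after the rules have been applied.

\begin{claim}\label{cl:faces}
If $f\in F$ has $j$ edges on $C$, then $\chg'(f)\ge3j$.
\end{claim}

\begin{proof}
A 4-face starts with 0 and loses nothing. If it is a border face, it gains at least 3 by R5 or R6.

A 5-face starts with 6. It pays at most three vertices, since if it has four big vertices, then at most two of them have a small neighbor on it. This settles the case $j=0$. A border 5-face gets more from a big end than it pays to that end. So it keeps at least 6 if $j=2$, and at least 4 if $j=1$.
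\end{proof}

\begin{claim}\label{cl:small}
Every small vertex $v$ has $\chg'(v)\ge0$.
\end{claim}

\begin{proof}
There are four cases.
\begin{enumerate}
\item \emph{$v$ is a deep $3$-vertex.} It starts with $-6$ and loses nothing. If it is not paired, it gains 6 by R1. If it is paired, it has two big neighbors by Lemma \ref{lem:pair}, and it gains $3+3$, $4+2$ or $4+4$ by R2.

\item \emph{$v$ is a rim $3$-vertex.} It starts with 0. It loses charge only if it is paired, and then it pays $\frac32$ to at most one face, the one containing its spoke and the edge to its partner. Its third neighbor is big by Lemmas \ref{lem:pair} and \ref{lem:rim}, so it gains at least 2.

\item \emph{$v$ is a deep $4$-vertex.} It starts with 0, and it only pays its 3-neighbors, at most 2 each. If it is light, it gains at least 2 by Lemma \ref{lem:sponsor}. If it is heavy, it gains 4 by Lemma \ref{lem:four}(2).

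\item \emph{$v$ is a rim $4$-vertex.} It starts with 6. Let its neighbors be $z_1,\ldots,z_4$, with $z_4$ on $C$. The vertex $z_2$ takes at most 2 from $v$ if it is a 3-vertex, and at most 1 otherwise.

For $i\in\{1,3\}$, let $s_i$ be the total that $v$ pays to $z_i$ and to the face at the corner $z_4vz_i$. If $v$ pays this face, then $z_i$ is a small rim vertex and takes nothing from $v$. So $s_i\le3$ if $z_i$ is a 3-vertex, $s_i\le\frac32$ if it is a 4-vertex, and $s_i=0$ if it is big.

By Lemma \ref{lem:four}(1), we may assume that $z_3$ is not a 3-vertex. If $z_1$ is not a 3-vertex either, then $v$ loses at most $\frac32+2+\frac32$. If $z_1$ is a 3-vertex and $z_2$ is not, then $v$ loses at most $3+1+\frac32$. If both are 3-vertices, then $z_3$ is big by Lemma \ref{lem:four}(2), and $v$ loses at most $3+2$.\qedhere
\end{enumerate}
\end{proof}

Let $u$ be big. Call a neighbor $z$ of $u$ \emph{expensive} if it is paired or heavy. Every expensive neighbor is a stem. It has exactly one 3-neighbor $y$ such that $uzy$ is a corner, and we write $f(z)$ for the face at this corner. If $f(z)$ is a 5-face, it pays 2 to $u$ by R4. If $f(z)$ is a 4-face $[uzyv]$, we say that $z$ \emph{leans on} $v$. Then $z$ and $v$ are consecutive around $u$, so at most two neighbors of $u$ lean on the same vertex.

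\begin{observation}\label{ob:lean}
Suppose that $z$ leans on $v$. If $z$ is paired, then $v$ is not small. If $z$ is heavy and $u$ is a deep $5$-vertex, then $v$ is not a $3$-vertex. In both cases $v$ takes nothing from $u$.
\end{observation}

The first two assertions follow from Lemma \ref{lem:pair} applied to $y$. In the second case, if $v$ is a 4-vertex, then $v$ is not heavy by Lemma \ref{lem:heavy}, and $u$ is exempt from $v$. This gives the last assertion.

\begin{claim}\label{cl:six}
Every $6^+$-vertex $u$ has $\chg'(u)\ge0$.
\end{claim}

\begin{proof}
Let $d=d(u)$. If $u$ is a rim vertex, its additional 6 units cover R5. So it suffices to show that its net loss under R1--R4 is at most $6d-24$.

Let $n$ be the number of paired neighbors of $u$, and let $n_5$ be the number of paired neighbors $z$ for which $f(z)$ is a 5-face. These $n_5$ faces are distinct, since otherwise one of them would contain a path of four 3-vertices, contrary to Lemma \ref{lem:pair}. Let $n_0$ be the number of neighbors that are not small, and let $s$ be the number of neighbors on which two paired neighbors lean. Observation \ref{ob:lean} gives $n\le n_5+n_0+s$. Hence the net loss is at most
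\[ 2(d-n_0)+2n-2n_5\le 2d+2s . \]

Each paired neighbor leans on at most one vertex, so $3s\le d$. If $d\ge8$, then $2d+2s\le 8d/3\le 6d-24$. If $d=7$, then $s\le2$ and $2d+2s\le18$. If $d=6$, then $s=0$ by Lemma \ref{lem:stems}(2), and $2d+2s=12$.
\end{proof}

In the last two claims, $u$ is a 5-vertex with neighbors $z_1,\ldots,z_5$. Let $f_i$ be the face at the corner $z_iuz_{i+1}$, with indices modulo 5, and let $c_i$ be the charge that $z_i$ takes from $u$. Then $c_i\le3$ if $z_i$ is paired, and $c_i\le2$ otherwise. If $c_i>0$, then $z_i$ is a 3-vertex or a deep 4-vertex. By Lemma \ref{lem:stems}(1), if one neighbor is paired, then no other neighbor is expensive.

\begin{claim}\label{cl:rimfive}
Every rim $5$-vertex $u$ has $\chg'(u)\ge0$.
\end{claim}

\begin{proof}
Let $z_5$ lie on $C$. Consider the net amount that $u$ pays to $z_1$ and $f_5$ together.
\begin{itemize}
\item If $f_5$ is not a border face, the amount is at most $c_1$.
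\item If $f_5$ is a border 5-face, it is $c_1+3-2$ when $z_1$ is small, and 3 otherwise.
\item If $f_5$ is a border 4-face, it is $c_1+3$. Here $z_1$ is a rim vertex, so $c_1=2$ if $z_1$ is paired, and $c_1=0$ otherwise.
\end{itemize}
So the amount is at most 5 if $z_1$ is paired, and at most 3 otherwise. The same holds for $z_4$ and $f_4$. Since at most one neighbor is paired, the net loss of $u$ is at most $(3+2+2+3)+2=12=\chg(u)$.
\end{proof}

\begin{claim}\label{cl:deepfive}
Every deep $5$-vertex $u$ has $\chg'(u)\ge0$.
\end{claim}

\begin{proof}
We have $\chg(u)=6$. Suppose that the net loss of $u$ exceeds 6.

\medskip\noindent
\textbf{Case 1.} $u$ has two nonconsecutive 3-neighbors, say $z_2$ and $z_4$.

By Lemma \ref{lem:five}, $c_1=c_5=0$. So one of $z_2,z_3,z_4$, call it $y$, is paired and takes 3, and the other two take 2 each. Since no neighbor is heavy, $z_3$ is a 3-vertex too. Both $f_2$ and $f_3$ are 4-faces, as otherwise R4 reduces the net loss to at most 5. One of them has the form $[uyty']$, where $y'$ is a 3-vertex. Since $y$ takes 3 from $u$, its neighbors are its partner and two 5-vertices. So $t$ is a $5^-$-vertex, contrary to Lemma \ref{lem:face}.

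\medskip\noindent
\textbf{Case 2.} $u$ has exactly two 3-neighbors and they are consecutive, say $z_1$ and $z_2$.

Assume first that some $z_i$ with $c_i>0$ is a stem. Then at most one of $c_3,c_4,c_5$ is positive. Otherwise $z_1$, $z_2$ and two suitable further neighbors would form a set $U$ contradicting Lemma \ref{lem:branches}. So $u$ loses at most $3+2+1$ if it has a paired neighbor, and at most $2+2+2$ otherwise, a contradiction.

Hence no stem takes charge from $u$. Then $c_1,c_2\le2$ and $c_3,c_4,c_5\le1$. As the net loss exceeds 6, equality holds throughout, and every $f_i$ is a 4-face $[uz_it_iz_{i+1}]$. The vertices $z_3,z_4,z_5$ are light and are not stems. So for $i=3,4,5$, exactly one of $t_{i-1},t_i$ is a 3-vertex. The vertex $t_2$ is adjacent to the 3-vertex $z_2$ and the 4-vertex $z_3$, so it is not a 3-vertex by Lemma \ref{lem:pair}. Likewise $t_5$ is not a 3-vertex. Thus $t_3$ and $t_4$ are both 3-vertices, although $z_4$ is light. This is a contradiction.

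\medskip\noindent
\textbf{Case 3.} $u$ has $n_3\le1$ neighbors that are 3-vertices.

Let $n_0$ be the number of indices with $c_i=0$. Let $e$ be the number of expensive neighbors $z$ for which $f(z)$ is a 4-face. By Observation \ref{ob:lean}, $e\le2n_0$.

Each $c_i$ is at most 1, plus 1 if $z_i$ is a 3-vertex, plus 1 if $z_i$ is expensive. A 5-face is $f(z)$ for at most two expensive neighbors $z$, and if it is $f(z)$ for one of them, it pays 2 to $u$. So the net loss is at most
\[ 5-n_0+n_3+e . \]
If $u$ has a paired neighbor, then $e\le1$. Hence $e\le n_0$, and the net loss is at most 6. So no neighbor is paired, and all $c_i$ are at most 2. This forces $n_0\le1$. The displayed bound then exceeds 6 only if $n_0=1$, $e=2$ and $n_3=1$.

We may therefore assume that $z_2$ and $z_5$ are heavy and lean on $z_1$. By Observation \ref{ob:lean}, $c_1=0$ and $z_1$ is not a 3-vertex. So one of $z_3,z_4$ is a 3-vertex. The other takes charge from $u$, so it is a deep 4-vertex. Now $U=\{z_2,z_3,z_4,z_5\}$ satisfies the hypothesis of Lemma \ref{lem:branches} and contains the stem $z_2$, a contradiction.
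\end{proof}

Every edge of $C$ lies on exactly one face of $F$. By Claims \ref{cl:faces}--\ref{cl:deepfive}, the total final charge is at least $3|C|$. The rules preserve the total charge, so \eqref{eq:total} gives $6|C|-24\ge3|C|$, that is, $|C|\ge8$. But $C$ is thick, so $|C|\le7$. This contradiction proves Theorem \ref{th:ext}, and with it Theorem \ref{th:main}.

\end{document}
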